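\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb P}\def\E{\mathbb E}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\HH{\mathbb H}\def\K{\mathcal K}\def\cC{\mathcal C}\def\cO{\mathcal O}
\def\e{\varepsilon}\def\ii{\mathrm i}

\begin{document}
\title[Uniform large deviations for Bernoulli last passage times]{Uniform large deviation estimates for last passage times in an inhomogeneous Bernoulli potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the law of the last passage time in an $m\times n$ Bernoulli environment with arbitrary row and column parameters, up to a factor $\exp\{C\log^{18}(m+n)\}$ with $C$ an absolute constant. The estimate is explicit and holds at every value of the passage time, in both tails and in all directions. It contains the large deviation principle of Ciech and Georgiou for i.i.d.\ weights. It also gives the left-tail rate function, at speed $N^2$, for general limiting distributions of the parameters. The proof is a maximum principle for the recursion satisfied by rectangular Schur functions.
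\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Brief description of the model}
We consider the directed percolation model of Sepp\"al\"ainen \cite{Sep}. The sites of the quadrant carry independent weights $\omega_{i,j}\in\{0,1\}$, and an up-right path collects the weight of a site only when it arrives there by a horizontal step. The last passage time is
\[
G_{m,n}=\max_{1\le j_1\le\dots\le j_m\le n}\ \sum_{i=1}^m\omega_{i,j_i},\qquad m,n\ge1 .
\]
In \cite{CG} the rows are numbered from $0$, which only replaces $n$ by $n+1$. We attach a parameter $a_i>0$ to each column and $b_j>0$ to each row, and take
\begin{equation}\label{eq:env}
\P\{\omega_{i,j}=1\}=\frac{b_j}{a_i+b_j}.
\end{equation}
The i.i.d.\ Bernoulli$(p)$ model is the case $a_i=1-p$, $b_j=p$. Its law of large numbers is classical.

\begin{theorem}[The i.i.d.\ shape function \cite{Sep}]
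For $s,t>0$, almost surely,
\[
\lim_{N\to\infty}N^{-1}G_{\lfloor Ns\rfloor,\lfloor Nt\rfloor}=\inf_{\xi>p}\Big\{\frac{s\xi}{\xi+1-p}+\frac{tp}{\xi-p}\Big\}.
\]
\end{theorem}

The limit equals $s$ when $t\ge s(1-p)/p$. This is the flat edge. Below it the fluctuations are Tracy--Widom \cite{Jo01,GTW1}. The shape and the fluctuations with random row parameters were studied in \cite{GTW2}.

\subsection{Large deviations}
For i.i.d.\ weights, Ciech and Georgiou \cite{CG} proved a large deviation principle (LDP) at speed $N$ and computed the Legendre dual of its rate function. For the left tail they obtained an upper bound $Ce^{-cN^2}$.

More is known for related homogeneous models. Johansson \cite{Jo00} found both rate functions for i.i.d.\ geometric weights, the left one in variational form. Byun, Charlier, Moreillon and Simm \cite{BCMS} gave explicit expansions of both tails, including the constant term, at a macroscopic distance from the mean. For Aztec diamonds with a corner removed, the free energy is in \cite{CP} and precise asymptotics are in \cite{CC}. These problems are tied to the i.i.d.\ Bernoulli model through the Krawtchouk ensemble \cite{Jo01,Jo02}. In their regimes the expansions of \cite{BCMS,CC} are finer than ours, and we do not claim the i.i.d.\ left-tail rate function as new.

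With row and column parameters, Emrah and Janjigian \cite{EJ} computed the right-tail rate function for exponential weights. They showed that the quenched left tail is superexponentially small, and predicted that its speed is $N^2$. For parameters in geometric progression, \cite{BJS} derives shapes and fluctuations from a $q$-deformed ensemble. Large deviation results at speed $N^2$ for quantities built from Schur functions, in terms of spherical integrals, appear in \cite{BGH}. We know of no explicit left-tail rate function for general parameters.

Our main result, Theorem \ref{thm:main}, is that for all parameters and all $0\le k\le m$,
\[
\log\P\{G_{m,n}=k\}=-\Psi(k)-J(k)+O\big(\log^{18}(m+n)\big).
\]
Here $\Psi$ and $J$ are explicit and the implied constant is absolute. Nothing is assumed about the size or spacing of the parameters, the ratio $m/n$, or the distance to the flat edge. Theorem \ref{thm:ldp} deduces the rate functions at both speeds. In particular it proves the Bernoulli version of the prediction in \cite{EJ}, with the exact rate.

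The distribution function of $G_{m,n}$ is one row of a two-dimensional array of rectangular Schur functions. This array satisfies a classical quadratic recursion, the $Q$-system. We view the recursion as a monotone finite difference scheme, in the spirit of \cite{BS}, for the elliptic equation $e^{F_{kk}}+e^{F_{ll}}=1$. We solve that equation by the hodograph method, which is familiar from dispersionless integrable systems \cite{KMM}. The main work is a comparison of the two solutions that is uniform in the parameters.

\subsection{Structure of the paper}
Section \ref{sec:res} defines the rate functions and states the results. Section \ref{sec:disc} introduces the discrete array and Section \ref{sec:cont} its continuum counterpart. They are compared in Section \ref{sec:comp}, and the results are deduced in Section \ref{sec:proofs}. Appendix \ref{app:A} proves a variant of a known moment bound. Appendix \ref{app:B} contains two longer computations.

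\subsection{Commonly used notation}
The open upper half-plane is $\HH$. For $z\in\HH$ and $x\in\R$ put $\phi_x=\arg(z-x)\in(0,\pi)$, and set $\phi_{-\infty}=0$, $\phi_{+\infty}=\pi$. We write
\[
\Delta_kv(k,l)=v(k+1,l)-2v(k,l)+v(k-1,l),
\]
and define $\Delta_l$ similarly. Constants $C,C_1,\dots$, and those implied by $O(\cdot)$, are absolute. The value of $C$ may change from line to line.

\section{Inhomogeneous model: Local estimate and full LDP}\label{sec:res}

Let $\mu,\nu$ be measures with compact support in $(0,\infty)$ and total masses $s,t>0$. Let $\bar b=\max\operatorname{supp}\nu$. For the right tail define
\[
\gamma(\xi)=\int\frac{\xi\,\mu(da)}{\xi+a}+\int\frac{\xi\wedge b}{|\xi-b|}\,\nu(db),\qquad g=\inf_{\xi>\bar b}\gamma(\xi)\le s,
\]
\begin{equation}\label{eq:J}
J(r)=\int_{\bar b}^\infty\big(r-\gamma(\xi)\big)^+\,\frac{d\xi}{\xi},\qquad 0\le r\le s .
\end{equation}
For the left tail, let $\check\mu$ be the image of $\mu$ under $a\mapsto-a$, and put
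\[
\tau_r=\check\mu+\nu-(t+r)\delta_0-(s-r)\delta_{-\infty}.
\]
For $0<r<g$ let $z\in\HH$ solve
\begin{equation}\label{eq:z}
\int\frac{z+a}{|z+a|}\,\mu(da)+\int\frac{z-b}{|z-b|}\,\nu(db)=(t+r)\frac z{|z|}+s-r,
\end{equation}
and set
\begin{equation}\label{eq:Psi}
\Psi(r)=\frac12\iint\log\cos\frac{\phi_x-\phi_{x'}}2\ \tau_r(dx)\,\tau_r(dx').
\end{equation}
We will show that \eqref{eq:z} has exactly one solution for almost every $r\in(0,g)$, and that \eqref{eq:Psi} extends continuously to $(0,s]$ with $\Psi=0$ on $[g,s]$. For sums of unit point masses the exceptional $r$ are integers, and $\Psi$ extends to $r=0$ as well.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $m,n\ge1$ and let the parameters in \eqref{eq:env} be any positive numbers. Define $J$ and $\Psi$ from $\mu=\sum_i\delta_{a_i}$ and $\nu=\sum_j\delta_{b_j}$. Then for every $k\in\{0,\dots,m\}$,
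\begin{align}
\big|\log\P\{G_{m,n}\le k\}+\Psi(k)\big|&\le C\log^{18}(m+n),\label{eq:main1}\\
\big|\log\P\{G_{m,n}=k\}+\Psi(k)+J(k)\big|&\le C\log^{18}(m+n).\label{eq:main2}
\end{align}
\end{theorem}

We have not tried to optimise the exponent $18$.

\begin{theorem}\label{thm:ldp}
Let $m=\lfloor Ns\rfloor$ and $n=\lfloor Nt\rfloor$ with $s,t>0$. Suppose that the parameters, which may depend on $N$, stay in a compact subset of $(0,\infty)$. Suppose also that $N^{-1}\sum_i\delta_{a_i}\to\mu$ and $N^{-1}\sum_j\delta_{b_j}\to\nu$ weakly, and that $\max_jb_j\to\bar b$. Define $g,J,\Psi$ from $\mu,\nu$.
\begin{enumerate}[(a)]
\item The laws of $N^{-1}G_{m,n}$ satisfy an LDP at speed $N$. The rate function is $J$ on $[g,s]$ and $\infty$ elsewhere.
\item For every $r\in(0,s]$,
\[
\lim_{N\to\infty}N^{-2}\log\P\{G_{m,n}\le Nr\}=-\Psi(r).
\]
On $(0,g)$ the function $\Psi$ is positive, strictly decreasing and strictly convex.
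\end{enumerate}
\end{theorem}

\begin{remark}
For $\mu=s\delta_{1-p}$ and $\nu=t\delta_p$, part (a) is the LDP of \cite{CG}. The substitution $u=\xi/(\xi+1-p)$ turns $\gamma(\xi)$ into the shape function of their invariant model. It turns $\int_\xi^{\xi e^\lambda}\gamma(x)\,dx/x$ into the expression they minimise to obtain $J^*(\lambda)$. Part (b) replaces their bound $Ce^{-cN^2}$ by the exact rate.
\end{remark}

\section{The discrete model: Rectangular Schur functions}\label{sec:disc}

Until the proof of Theorem \ref{thm:ldp}, the measures $\mu,\nu$ are those of Theorem \ref{thm:main}. For lists $x,y$ of $n$ and $m$ positive numbers, let $s_\lambda(x|y)=\det(h_{\lambda_i-i+j})$, where
\[
\sum_j h_jw^j=\prod_i(1+y_iw)\Big/\prod_j(1-x_jw).
\]
This is a polynomial with nonnegative coefficients. It is positive exactly when $\lambda_{n+1}\le m$, and $s_\lambda(x|y)=s_{\lambda'}(y|x)$ \cite{BR,Mac}. Put
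\[
T_{k,l}=s_{(k^l)}(b_1^{-1},\dots,b_n^{-1}\,|\,a_1^{-1},\dots,a_m^{-1}).
\]
Then $T_{k,l}>0$ exactly at the lattice points of the hook
\[
\K=\{(k,l)\in[0,\infty)^2:\ k\le m\text{ or }l\le n\}.
\]
At these points define
\[
f(k,l)=\log T_{k,l}+k\sum_j\log b_j+l\sum_i\log a_i-\sum_{i,j}\log(a_i+b_j).
\]
The function $f$ is symmetric in the $a_i$ and in the $b_j$. It is also invariant under the exchange $(k,m,a)\leftrightarrow(l,n,b)$, which we call \emph{reflection}.

\begin{lemma}\label{lem:Q}
The function $f$ is concave along the lattice rows and columns of $\K$. At each lattice point whose four neighbours lie in $\K$,
\begin{equation}\label{eq:Q}
e^{\Delta_kf}+e^{\Delta_lf}=1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $T_{k,0}=T_{0,l}=1$. For $k,l\ge1$, the Desnanot--Jacobi identity applied to the determinant $T_{k,l+1}$ gives $T_{k,l}^2=T_{k+1,l}T_{k-1,l}+T_{k,l+1}T_{k,l-1}$. Both claims follow.
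\end{proof}

Rows of the array have a probabilistic meaning. List the row parameters as $b_1\le\dots\le b_n$, with $b_0=0$ and $b_{n+1}=\infty$. For $l\in\{0,\dots,n\}$ with $b_l<b_{l+1}$, define the affine function
\begin{equation}\label{eq:Lambda}
\Lambda_l(k)=\sum_{j=l+1}^n\Big[(k+l)\log b_j-\sum_{i=1}^m\log(a_i+b_j)-\sum_{i=1}^{l}\log(b_j-b_i)\Big].
\end{equation}

\begin{lemma}\label{lem:X}
For each such $l$ there is a nonnegative integer random variable $X_l$ such that
\begin{equation}\label{eq:X}
f(k,l)=\Lambda_l(k)+\log\P\{X_l\le k\},\qquad k=0,1,2,\dots,
\end{equation}
\begin{equation}\label{eq:mgf}
\E(\xi'/\xi)^{X_l}\le\exp\int_\xi^{\xi'}\gamma(x)\frac{dx}x,\qquad b_l<\xi<\xi'<b_{l+1}.
\end{equation}
Moreover $X_n$ has the law of $G_{m,n}$, so that $f(k,n)=\log\P\{G_{m,n}\le k\}$.
\end{lemma}

The proof is in Appendix \ref{app:A}. Apply Jensen's inequality in \eqref{eq:mgf} and let $\xi'\downarrow\xi$. This gives $\E X_l\le\kappa_l$, where $\kappa_l$ is the infimum of $\gamma$ on $(b_l,b_{l+1})$. By Markov's inequality,
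\begin{equation}\label{eq:markov}
-\log(1+\kappa_l)\le f(k,l)-\Lambda_l(k)\le0\qquad\text{for integers }k\ge\kappa_l .
\end{equation}

\section{The continuum model: Exact computations}\label{sec:cont}

\subsection{A change of variables}
Let $\cC$ be the list of the $m+n$ points $-a_i$ and $b_j$. Sums over $c$ run through this list, with multiplicity. For $z=\rho e^{\ii\theta}\in\HH$ put
\[
y=\operatorname{Im}z,\quad\sigma=\log\rho,\quad\alpha=\cos^2\tfrac\theta2,\quad\beta=\sin^2\tfrac\theta2,\quad\rho_c=|z-c| .
\]
Then $\rho_c^2=(\rho-c)^2+4c\rho\beta$ and $y=2\rho\sqrt{\alpha\beta}$. Define $\Gamma(z)=(k,l)$ by
\begin{equation}\label{eq:Gamma}
k=\frac12\sum_c\frac{\rho+c}{\rho_c}+\frac{m-n}2,\qquad l=\frac12\sum_c\frac{\rho-c}{\rho_c}+\frac{n-m}2 .
\end{equation}
Reflection corresponds to $z\mapsto-\bar z$ and exchanges $\alpha$ with $\beta$. Differentiation gives
\begin{equation}\label{eq:jac}
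\begin{pmatrix}k_\sigma&k_\beta\\ l_\sigma&l_\beta\end{pmatrix}=\begin{pmatrix}\alpha B&-A\\ \beta A&B\end{pmatrix},\quad
A=\sum_c\frac{c\rho(c+\rho)}{\rho_c^3},\quad B=\sum_c\frac{c\rho(c-\rho)}{\rho_c^3}.
\end{equation}
Since $A+B=2\rho\sum_c c^2\rho_c^{-3}>0$, the Jacobian $M=\alpha B^2+\beta A^2$ is positive on $\HH$.

The map $\Gamma$ extends continuously to $\widehat\HH=(\HH\cup\R\cup\{\infty\})\setminus\cC$, with $\Gamma(0)=(0,0)$ and $\Gamma(\infty)=(m,n)$. It is proper, because $k+l=\sum_c\rho/\rho_c$ tends to $\infty$ at the points of $\cC$.

A \emph{positive gap} is a component of $[0,\infty]\setminus\cC$. On it $\Gamma(\xi)=(\gamma(\xi),l)$ with $l=\#\{j:b_j<\xi\}$, and $\gamma$ is a strictly convex function of $1/\xi$. So the image of the gap is the half-line $[\kappa_l,\infty)\times\{l\}$, which we call a \emph{horizontal slit}. Its \emph{tip} $(\kappa_l,l)$ has one preimage in the gap, and its other points have at most two. Note that $\kappa_n=g$. Negative gaps and \emph{vertical slits} are defined by reflection. The slits cover $\partial\K$. Let $\Omega$ be $\K$ with all slits removed.

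\begin{lemma}\label{lem:diffeo}
The map $\Gamma$ is a diffeomorphism of $\HH$ onto $\Omega$. A horizontal and a vertical slit can meet only at $(0,0)$ or $(m,n)$.
\end{lemma}

\begin{proof}
Fix $\delta\in\R$. For fixed $\rho$, the difference $l-k$ is strictly increasing in $\beta\in[0,1]$, since $A+B>0$. Let $\beta(\rho)$ solve $l-k=\delta$. If $l-k>\delta$ throughout put $\beta(\rho)=0$, and if $l-k<\delta$ throughout put $\beta(\rho)=1$. This defines a continuous curve in $\widehat\HH$. Along it consider $v(\rho)=\max\{l,k+\delta\}$.

Where $0<\beta(\rho)<1$, \eqref{eq:jac} gives $dv/d\sigma=M/(A+B)>0$. The other values of $\rho$ form finitely many intervals, at most one for each gap, and $v$ is constant on each of them. So $v$ is nondecreasing, from $\max\{0,\delta\}$ to $\max\{n,m+\delta\}$. Therefore $(v-\delta,v)$ sweeps out the diagonal $\{l-k=\delta\}$ of $\K$.

When the curve is on the real axis, this point lies on a slit. When the curve is at $z\in\HH$, the point equals $\Gamma(z)$. It is then interior to $\K$ and is visited only once. Every preimage of an interior point of the diagonal lies on the curve, so $\Gamma(z)$ has no other preimage in $\widehat\HH$. This proves the first claim. Between a positive and a negative real point the curve passes through $\HH$, where $v$ increases strictly. This proves the second.
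\end{proof}

From now on, functions of $z\in\HH$ are also regarded as functions on $\Omega$.

\subsection{Closed formula for the continuum solution}
Place a charge $t_c=1$ at each entry of $\cC$, and put
\[
t_0=-(k+l),\qquad t_{-\infty}=k-m,\qquad t_{+\infty}=l-n.
\]
The total charge is zero. The equation $\Gamma(z)=(k,l)$ is equivalent to
\begin{equation}\label{eq:balance}
\sum_xt_xe^{\ii\phi_x}=0 .
\end{equation}
Let $K_{x,x'}=\log\cos\frac{\phi_x-\phi_{x'}}2$, except that $K_{x,x'}=\log(y/2)$ when $\{x,x'\}=\{-\infty,+\infty\}$. Define
\[
E(z;k,l)=\frac12\sum_{x,x'}t_xt_{x'}K_{x,x'},\qquad F(k,l)=-E\big(\Gamma^{-1}(k,l);k,l\big)\quad\text{on }\Omega.
\]
For $(k,l)=(r,n)$, equation \eqref{eq:balance} is \eqref{eq:z}, and $F(r,n)=-\Psi(r)$.

Call a segment of a lattice row of $\K$ \emph{regular} if $F$ is $C^1$ along its interior and $F_{kk}=\log\alpha$ outside a finite set. Here $\alpha=1$ on horizontal slits. Regular segments of columns are defined by reflection.

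\begin{lemma}\label{lem:F}
\begin{enumerate}[(a)]
\item On $\Omega$ we have $F_{kk}=\log\alpha$, $F_{ll}=\log\beta$ and $F_{kl}=-\sigma$. In particular $e^{F_{kk}}+e^{F_{ll}}=1$.
\item $F$ extends continuously to $\K$, and $F(k,l)=\Lambda_l(k)$ on the horizontal slit at height $l$.
\item A segment of a row is regular if its interior meets vertical slits only at their tips. The reflected statement holds for columns.
\item On a regular segment of length $h\ge1$ in $\{k+l\le Q\}$, the second derivative of $F$ along the segment satisfies $\int|F''|\le Ch\log(Q+2)$.
\item For integers $1\le k\le m$ we have $\Delta_lF(k,n)\ge-J(k)-C\log(m+n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $e_x=e^{-\ii\phi_x}$. Then
\[
\partial_z\phi_x=\frac{e_x^2-1}{4y},\qquad\tan\frac{\phi_x-\phi_{x'}}2=\frac{e_{x'}-e_x}{\ii(e_{x'}+e_x)}.
\]
Hence $\partial_zK_{x,x'}=(e_x-e_{x'})^2/(8\ii y)$, and this also holds for the exceptional pair. Since the total charge is zero,
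\[
\partial_zE=\frac{\ii}{8y}\Big(\sum_xt_xe_x\Big)^2 .
\]
The right side vanishes to second order where \eqref{eq:balance} holds. So the first and second derivatives of $F$ may be computed with $z$ held fixed. This gives $F_{kk}=2K_{0,-\infty}$, $F_{ll}=2K_{0,+\infty}$ and $F_{kl}=K_{0,-\infty}+K_{0,+\infty}-\log(y/2)$, as claimed.

(b) By (a) and \eqref{eq:jac},
\begin{equation}\label{eq:forms}
\begin{aligned}
dF_k&=(\alpha B\log\alpha-\beta A\sigma)\,d\sigma-(A\log\alpha+B\sigma)\,d\beta,\\
dF_l&=(\beta A\log\beta-\alpha B\sigma)\,d\sigma+(B\log\beta+A\sigma)\,d\beta .
\end{aligned}
\end{equation}
The functions $A,B$ are continuous on $\widehat\HH$, and are bounded by a multiple of $e^{-|\sigma|}$ near $0$ and $\infty$. The logarithmic singularities are integrable. So $F_k$ and $F_l$, and then $F$, extend continuously to $\widehat\HH$ as functions of $z$.

Let $z=\xi+\ii y$ with $\xi>0$, $\xi\notin\cC$, and let $y\downarrow0$. If $x,x'$ are on the same side of $\xi$, then $K_{x,x'}\to0$. If $x<\xi<x'$, then
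\[
K_{x,x'}=\log\frac y2+\log(x'-x)-\log(\xi-x)-\log(x'-\xi)+o(1),
\]
where logarithms involving an infinite point are omitted. By the real part of \eqref{eq:balance}, the total charge on each side of $\xi$ is at most of order $y^2$. So only the second term contributes in the limit, and
\[
E\longrightarrow\sum_{-\infty<x<\xi<x'<\infty}t_xt_{x'}\log(x'-x)=-\Lambda_l(k).
\]
Thus on each gap $F$ depends only on $\Gamma(\xi)$. Two slits that meet come from gaps sharing the point $0$ or $\infty$, so their values agree at the meeting point. As $\Gamma$ is proper, $F$ descends to a continuous function on $\K$.

(c) By \eqref{eq:forms}, $F_k$ is constant on each positive gap. Since $dF=F_k\,dk$ there, the constant is the slope of $\Lambda_l$. It follows that $F_k$ takes a single value on the preimages of any point that is not on a vertical slit. The same is true at the tip of a vertical slit. Indeed, the tip has one preimage in its gap. If it also lies on a horizontal slit, that preimage is $0$ or $\infty$ and belongs to the positive gap as well. By properness, $F_k$ is continuous on the interior of the segment.

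(d) Put $\e_c=4c\rho\beta/\rho_c^2$ and $l_0=\#\{j:b_j\le\rho\}$. With $\operatorname{sgn}0=1$, \eqref{eq:Gamma} gives
\begin{equation}\label{eq:l0}
l-l_0=\frac12\sum_c\operatorname{sgn}(\rho-c)\big(\sqrt{1-\e_c}-1\big).
\end{equation}
Use $|c|\le\rho+\rho_c$ and $\sum_c\rho/\rho_c=k+l$ to get
\[
\operatorname{dist}(l,\Z)\le\tfrac12\sum_c|\e_c|\le2\beta(1+k+l)^2.
\]
Integrating the resulting bound on $|\log\beta|$ proves (d) for columns. Rows follow by reflection.

(e) The unit segments above and below $(k,n)$ are regular. By (d), it is enough to show that the values of $F_l$ at the preimages of $(k,n)$ differ by at most $J(k)$. If $k\le g$ they coincide, by the reflected proof of (c). If $k>g$, the preimages in the positive gap are the endpoints $\xi_-<\xi_+\le\infty$ of the interval $\{\xi>b_n:\gamma(\xi)<k\}$. By \eqref{eq:forms} and integration by parts,
\[
F_l(\xi_+)-F_l(\xi_-)=-\int_{\xi_-}^{\xi_+}\log\xi\,d\gamma(\xi)=-J(k).
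\]
Further preimages can occur only if $k=m$. They lie in the negative gap containing $\xi_+=\infty$, where $F_l$ is constant.
\end{proof}

\subsection{The local scale}
The quantity
\[
D=\alpha\beta\sqrt M
\]
measures how slowly $\alpha$ and $\beta$ vary on the lattice. The inequalities used in the proof of (d) give $|A|,|B|\le2(1+k+l)^3$. Hence
\begin{equation}\label{eq:ab}
\alpha\beta\ge \tfrac12D\,(1+k+l)^{-3}.
\end{equation}
The next two lemmas say that $F$ is smooth where $D$ is large, and that a slit is nearby where $D$ is small. They are proved in Appendix \ref{app:B}.

\begin{lemma}\label{lem:der}
On $\Omega$, for $1\le j\le4$,
\[
|\partial_k^j\log\alpha|+|\partial_k^j\log\beta|\le C\Big(\frac{\sqrt\beta}D\Big)^j,\qquad
|\partial_l^j\log\alpha|+|\partial_l^j\log\beta|\le C\Big(\frac{\sqrt\alpha}D\Big)^j .
\]
If $D(P)$ exceeds a suitable absolute constant, the four horizontal and vertical unit segments from $P$ lie in $\Omega$, and $\alpha,\beta,D$ vary on them by at most a factor $C$.
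\end{lemma}

\begin{lemma}\label{lem:geo}
There is an absolute constant $\beta_*>0$ such that the following hold at every $(k,l)\in\Omega$ with $\beta\le1/2$.
\begin{enumerate}[(a)]
\item Some horizontal slit, at height $l'$, satisfies $|l'-l|\le C_1D$ and $\kappa_{l'}\le k+C_1(1+D)^2\beta^{-1/2}$.
\item $|\partial_k\beta^{-1/2}|\le1/(2D)$.
\item If $l$ is an integer and $\beta\le\beta_*$, then $\partial_k\beta^{-1}\ge-4$.
\end{enumerate}
\end{lemma}

\section{Comparison of the two models}\label{sec:comp}

\begin{theorem}\label{thm:comp}
For all positive parameters and all lattice points $(k,l)\in\K$,
\[
|f(k,l)-F(k,l)|\le C\log^{18}(m+n+k+l).
\]
\end{theorem}

We first separate the parameters, and then prove a maximum principle in the region where $D$ is large. In the remaining region we use the concavity of $f$ to carry the estimate \eqref{eq:markov} away from the slits.

\subsection{Preliminary reductions}
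Fix the point $(k,l)$ of the theorem. Let $N$ be the larger of $m+n+k+l$ and a large absolute constant, and put $L=\log N$.

As $T_{k,l}$ is a polynomial of degree $kl$ with nonnegative coefficients, $|c\,\partial_cf(k,l)|\le CN^2$ for each entry $c$ of $\cC$. A nearby point of $\K$ with noninteger coordinates lies in $\Omega$ for all values of the parameters. At such a point, since $\partial_zE=0$ and $\partial_c\phi_c=\rho_c^{-1}\sin\phi_c$,
\[
|c\,\partial_cF|=\frac{|c|}{2\rho_c}\Big|\sum_xt_x\sin\phi_c\tan\frac{\phi_c-\phi_x}2\Big|\le\frac{|c|}{\rho_c}\sum_x|t_x|\le CN^2 .
\]
By continuity of $F$ on $\K$, the resulting Lipschitz bound in $\log|c|$ also holds at $(k,l)$. Multiply the $j$th smallest row parameter by $\exp(jN^{-4})$, and do the same for the columns. This changes $f(k,l)$ and $F(k,l)$ by $O(1)$.

We may therefore assume that consecutive parameters of each kind have ratio at least $\exp(N^{-4})$. There is now a horizontal slit at each height $0,\dots,n$. We have $\kappa_0=0$, and evaluating $\gamma$ at $b_j\exp(N^{-4}/2)$ gives $\kappa_j\le2N^5$. The same holds for vertical slits. So $\Omega$ contains finitely many lattice points, all with coordinates at most $2N^5$. Every segment used below has coordinates less than $N^6$.

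Put $u=f-F$. We will bound $|u|$ by $CL^{18}$ at all lattice points of $\K$. By \eqref{eq:markov} and Lemma \ref{lem:F}(b),
\begin{equation}\label{eq:slit}
-CL\le u\le0\qquad\text{at the lattice points of all slits.}
\end{equation}
In particular $U^\pm=\sup(\pm u)$ are finite. They are nonnegative because $u(0,0)=0$.

\begin{lemma}\label{lem:max}
There is an absolute constant $K\ge1$ with the following property. Let $R=KL$, and let $I$ be the set of lattice points of $\Omega$ with $D>R$. Then, for either sign,
\[
U^\pm\le\sup_{P\notin I}\big(\pm u(P)\big)+CL^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal L=\alpha\partial_k^2+\beta\partial_l^2$ and $\Theta=\log^2\alpha+\log^2\beta$. Differentiating $e^{F_{kk}}+e^{F_{ll}}=1$ twice in $k$ gives $\mathcal L\log\alpha=-\alpha F_{kkk}^2-\beta F_{kll}^2\le0$. Similarly $\mathcal L\log\beta\le0$. By \eqref{eq:jac},
\begin{equation}\label{eq:betak}
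\beta_k=-\beta A/M,\qquad\beta_l=\alpha B/M.
\end{equation}
Both logarithms are negative, so
\begin{equation}\label{eq:Theta}
\mathcal L\Theta\ge2(\alpha^{-2}+\beta^{-2})(\alpha\beta_k^2+\beta\beta_l^2)=2(\alpha^2+\beta^2)\frac{\alpha\beta}{D^2}\ge\frac{\alpha\beta}{D^2}.
\end{equation}

Let $P\in I$. By Lemma \ref{lem:der} and \eqref{eq:ab}, on the four unit segments from $P$ we have $|\log\alpha\beta|\le CL$. Hence on these segments $\Theta\le CL^2$ and $|\partial_k^j\Theta|\le CL(\sqrt\beta/D)^j$ for $1\le j\le4$. Put $V^\pm=F\pm K\Theta$. Since $D>KL$, Taylor's formula at $P$ gives
\[
\Delta_kV^\pm=\log\alpha+\eta,\qquad\eta=\pm K\Theta_{kk}+O(\beta/D^2),\qquad|\eta|\le C\beta/D .
\]
The reflected expansion holds for $\Delta_l$. The constants do not depend on $K$. Therefore
\[
e^{\Delta_kV^\pm}+e^{\Delta_lV^\pm}-1=\pm K\mathcal L\Theta+O(\alpha\beta/D^2).
\]
By \eqref{eq:Theta}, for large $K$ this is positive for $V^+$ and negative for $V^-$.

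Consider $f-V^-$ on the set formed by $I$ and its neighbours. At a maximum lying in $I$ we would have $\Delta_kf\le\Delta_kV^-$ and $\Delta_lf\le\Delta_lV^-$, which contradicts \eqref{eq:Q}. So the maximum is attained outside $I$. The same holds for the minimum of $f-V^+$. Since $0\le K\Theta\le CL^2$, the lemma follows.
\end{proof}

\subsection{The neighbourhood of the slits}
Put $W=\lceil R^5\rceil$. Call a lattice point of $\K$ \emph{close} if its column meets a horizontal slit within distance $W$, or its row meets a vertical slit within distance $W$. Call it \emph{intermediate} if it is neither close nor in $I$. Note that a column can leave $\K$ only through a horizontal slit, and a row only through a vertical slit.

Let $P_0$, $P_2$ and $P_1=(1-\vartheta)P_0+\vartheta P_2$, with $0\le\vartheta\le1$, be lattice points on a regular segment of length at most $3W$. The function $f$ is concave. By Lemma \ref{lem:F}(d), $F$ differs from its chord by at most $CW^2L$. Hence
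\begin{equation}\label{eq:three}
u(P_1)\ge(1-\vartheta)u(P_0)+\vartheta u(P_2)-CL^{11}.
\end{equation}
At intermediate points we need this inequality on longer segments. By reflection it is enough to treat those with $\beta\le1/2$.

\begin{lemma}\label{lem:int}
Let $P=(k,l)$ be intermediate, with $\beta\le1/2$. Among the horizontal slits whose height is within $C_1R$ of $l$, take one with leftmost tip $(\kappa,l_1)$. Then $\kappa>k$. Put $h=\lceil\kappa\rceil-k$ and $h'=\lceil h/R^2\rceil$. The segment $[k-h',k+2h]\times\{l\}$ lies in $\K$, and \eqref{eq:three} holds on it.
\end{lemma}

\begin{proof}
Such slits exist by Lemma \ref{lem:geo}(a), and $\kappa>k$ because $P$ is not close. If $2h\le W$, the segment meets no vertical slit and we are done.

Suppose $2h>W$. At any point $(r,l)\in\Omega$ with $r\le k$, $D\le R$ and $\beta\le1/2$, Lemma \ref{lem:geo}(a) gives $h\le\kappa-r+1\le C_2R^2\beta^{-1/2}$. In other words,
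\begin{equation}\label{eq:beta0}
\beta\le\beta_0:=(C_2R^2/h)^2
\end{equation}
at all such points, including $P$. Both $\beta_0$ and $h\beta_0$ are at most $C/R$, which is small.

Follow the segment from $P$ for as long as it stays in $\Omega$. To the right, Lemma \ref{lem:geo}(c) gives $\beta^{-1}\ge\beta_0^{-1}-8h\ge\frac12\beta_0^{-1}$. To the left, wherever $\beta_0<\beta\le1/2$ we have $D>R$, by \eqref{eq:beta0}. So Lemma \ref{lem:geo}(b) gives
\[
\beta^{-1/2}\ge\beta_0^{-1/2}-h'/(2R)\ge\tfrac12\beta_0^{-1/2}.
\]
Thus $\beta\le4\beta_0$ in both directions.

If the segment leaves $\Omega$, the corresponding $z$ therefore accumulates only in a positive gap. The exit point is then the tip of the horizontal slit at height $l$. It lies to the right of $P$, the derivative $F_k$ tends to the slope of $\Lambda_l$ there, and the rest of the segment lies on that slit. So the whole segment is in $\K$ and is regular, with $|F_{kk}|\le8\beta_0$. On it $F$ differs from any chord by at most $Ch^2\beta_0\le CL^4$.
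\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
We prove the lower bound first and then use it for the upper bound.

\emph{Step 1: the lower bound.} Let $P$ be close, say to a horizontal slit. Let $Q$ be the nearest point of a horizontal slit in its column. The segment from $Q$ to $2P-Q$ lies in $\K$ and is regular. By \eqref{eq:slit} and \eqref{eq:three},
\begin{equation}\label{eq:closelow}
-u(P)\le\tfrac12U^-+CL^{11}.
\end{equation}
Now let $P$ be as in Lemma \ref{lem:int}. The point $(k+h,l)$ is close. Apply \eqref{eq:three} to $(k-h',l)$, $P$ and $(k+h,l)$, so that $\vartheta=h'/(h+h')\ge1/(2R^2)$. With \eqref{eq:closelow} this gives
\[
-u(P)\le\Big(1-\frac1{4R^2}\Big)U^-+CL^{11}.
\]
This bound now holds at every point outside $I$. By Lemma \ref{lem:max} it holds with $U^-$ on the left. Hence $U^-\le CL^{13}$.

\emph{Step 2: the column of a tip.} Let $(\kappa,l_1)$ be the tip of a horizontal slit, and let $k_0=\lfloor\kappa\rfloor$. Let $(k_0,l)$ be a lattice point of $\K$ with $j=|l-l_1|\le2W$. Suppose that, strictly between the heights $l_1$ and $l$, its column meets horizontal slits only at tips. We claim that
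\begin{equation}\label{eq:wall}
u(k_0,l)\le C_3L^{18}.
\end{equation}
If $l_1=0$, the column is a vertical slit and \eqref{eq:slit} applies. So let $l_1\ge1$.

First, $u(k_0,l_1)\le CL$. For integer $\kappa$ this is \eqref{eq:slit}. Otherwise $[k_0,k_0+1]\times\{l_1\}$ is regular and $F=\Lambda_{l_1}$ near its right end. Then $F(k_0,l_1)\ge\Lambda_{l_1}(k_0)-CL$, while $f(k_0,l_1)\le\Lambda_{l_1}(k_0)$ by \eqref{eq:X}.

Next, extend the segment from $(k_0,l)$ to $(k_0,l_1)$ by one more step. It stays in $\K$, since $l_1\ge1$ and $\kappa_n\le m$. It is regular by Lemma \ref{lem:F}(c). So \eqref{eq:three} gives
\[
u(k_0,l)\le(j+1)\big(u(k_0,l_1)+CL^{11}\big)+jU^-\le CL^{18}.
\]

\emph{Step 3: intermediate points.} Let $P$ be as in Lemma \ref{lem:int}, and let $k_0=\lfloor\kappa\rfloor\in[k,k+h]$. The tip was chosen leftmost, so \eqref{eq:wall} applies to $(k_0,l)$. By \eqref{eq:three},
\[
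u(P)\le2u(k_0,l)-u(2k_0-k,l)+CL^{11}\le CL^{18}.
\]

\emph{Step 4: close points.} Let $P=(k,l)\in\Omega$ be close, say to a horizontal slit. Let $(k,l_1)$ be the nearest point of a horizontal slit in its column. We take $l>l_1$. The case $l<l_1$ is the same with heights measured downwards. Put $k_0=\lfloor\kappa_{l_1}\rfloor\le k$. Let $w$ be the least positive integer such that $w=2W$ or $(k_0,l_1+w)$ lies on a horizontal slit. These slits extend to the right, so the choice of $l_1$ implies $l-l_1\le w/2$.

On the lattice points $(i,l_1+j)\in\K$ with $i\ge k_0$ and $0\le j\le w$, define
\[
\psi=\frac jw\,U^++C_3L^{18}+7L\,j(w-j)+\log(i+1).
\]
We have $u\le\psi$ on slits by \eqref{eq:slit}, for $i=k_0$ by \eqref{eq:wall}, and trivially for $j=w$. Suppose that $u-\psi$ is positive somewhere. Then it has a maximum at a point of $\Omega$ with $i>k_0$ and $0<j<w$. At that point $\Delta_kF\le0$ and $\Delta_lF\le0$, by Lemma \ref{lem:F}(c). Hence
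\[
1=e^{\Delta_kf}+e^{\Delta_lf}\le e^{\Delta_k\psi}+e^{\Delta_l\psi}=1-(i+1)^{-2}+N^{-14}.
\]
This is impossible, as $i+1\le N^6$. So $u\le\psi$, and $u(P)\le\frac12U^++CL^{18}$.

Steps 3 and 4 and Lemma \ref{lem:max} give $U^+\le\frac12U^++CL^{18}$. This completes the proof.
\end{proof}

\section{Inhomogeneous model: The two tails}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:diffeo} and \ref{lem:F}(b) show that $\Psi=-F(\cdot,n)$ is well defined and continuous on $[0,m]$, and that it vanishes on $[g,m]$. So \eqref{eq:main1} is Theorem \ref{thm:comp} at $(k,n)$.

Let $k>g$. Apply Chebyshev's inequality with \eqref{eq:mgf}, and let $\xi,\xi'$ tend to the endpoints of $\{x>b_n:\gamma(x)<k\}$. This gives $\P\{G_{m,n}\ge k\}\le e^{-J(k)}$. Since $\Psi(k)=0$ for $k>g$ and $J(k)=0$ for $k\le g$, this and \eqref{eq:main1} prove the upper bound on the probability in \eqref{eq:main2}.

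For the lower bound write $P_k=\P\{G_{m,n}\le k\}$. The case $k=0$ is \eqref{eq:main1}. For $1\le k\le m$, \eqref{eq:Q} gives
\[
e^{\Delta_lf(k,n)}=1-\frac{P_{k+1}P_{k-1}}{P_k^2}\le1-\frac{P_{k-1}}{P_k}=\frac{\P\{G_{m,n}=k\}}{P_k}.
\]
By Theorem \ref{thm:comp} and Lemma \ref{lem:F}(e), $\Delta_lf(k,n)\ge-J(k)-C\log^{18}(m+n)$. Now use \eqref{eq:main1} for $P_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
A subscript $N$ marks the objects defined from $\sum\delta_{a_i}$ and $\sum\delta_{b_j}$. For each $\xi>\bar b$ we have $\gamma_N(\xi)/N\to\gamma(\xi)$. If $\xi_N>\max_j b_j$ converges in $[\bar b,\infty]$, Fatou's lemma for weakly convergent measures gives $\liminf\gamma_N(\xi_N)/N\ge g$. Hence $g_N/N\to g$.

(b) Let $r\in(0,g)$ be irrational. For large $N$ the point $(Nr,n)$ is on no slit, so it has a preimage $z_N\in\HH$. By \eqref{eq:Gamma}, a limit point $0$ or $\infty$ of $(z_N)$ would force $r=0$ or $r=s$. Suppose that $\xi\in\R\setminus\{0\}$ is a limit point. From $\sum_c\rho/\rho_c=Nr+n$ and Fatou's lemma,
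\begin{equation}\label{eq:fatou}
\int|\xi-x|^{-1}(\check\mu+\nu)(dx)<\infty .
\end{equation}
In particular there is no atom at $\xi$.

If $\xi>0$, the summands in the formula for $l$ are bounded, and in the limit $t=\nu((0,\xi))$. So $\xi\ge\bar b$. Fatou's lemma in the formula for $k$ then gives $r\ge g$, a contradiction. If $\xi<0$, the summands in the formula for $k$ are bounded, and $r=\mu((0,|\xi|))$. By \eqref{eq:fatou}, the distribution function of $\mu$ has derivative zero at $|\xi|$. The values that a real function takes at zeros of its derivative form a Lebesgue null set.

So for almost every $r\in(0,g)$, all limit points of $(z_N)$ lie in $\HH$ and solve \eqref{eq:z}. Formula \eqref{eq:jac} remains true with integrals in place of sums, and the Jacobian is again positive. The maps $N^{-1}\Gamma_N$ converge locally in $C^1$. Hence each solution of \eqref{eq:z} is a limit of preimages of $(Nr,n)$, and it is unique by Lemma \ref{lem:diffeo}. Whenever it exists, $N^{-2}\Psi_N(Nr)$ converges to \eqref{eq:Psi}.

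Let $\psi_N$ interpolate linearly the values $-N^{-2}\log P_k$ at the points $k/N$, $k\ge0$. It is nonincreasing, and convex by Lemma \ref{lem:Q}. By \eqref{eq:main1} and Lemma \ref{lem:F}(c),(d), it converges to \eqref{eq:Psi} at the values of $r$ just described. It converges to $0$ for $r>g$. Convex functions that converge on a dense subset of $(0,\infty)$ converge locally uniformly there. This gives the continuous extension of $\Psi$ and the limit in (b).

The set of $r\in(0,g)$ for which \eqref{eq:z} is solvable is open and dense. On it the computation of Lemma \ref{lem:F}(a) gives $\Psi''=-\log\alpha>0$. So $\Psi$ is strictly convex on $(0,g)$, and therefore strictly decreasing and positive there.

(a) The integrands defining $N^{-1}J_N(k)$ and $J(k/N)$ are bounded by a fixed multiple of $\xi^{-2}$. By dominated convergence,
\[
\max_{0\le k\le m}\big|N^{-1}J_N(k)-J(k/N)\big|\to0.
\]
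So \eqref{eq:main2} gives $\P\{G_{m,n}=k\}=e^{-NJ(k/N)+o(N)}$ uniformly over $g_N\le k\le m$, and the upper bound holds for all $k$. The function $J$ is continuous, and there are only $m+1$ values of $k$. By (b), the event $\{G_{m,n}\le Nr\}$ is superexponentially unlikely for $r<g$. Both bounds of the LDP follow.
\end{proof}

\appendix

\section{Schur measures and a moment bound}\label{app:A}

Inequality \eqref{eq:mgf} is a version of the bound that follows from Rains' generating function identity \cite{Ra}; see \cite{EJS} for its use in tail estimates. We derive the form needed here from the branching, Pieri and Cauchy identities \cite[Chapter I]{Mac}.

\begin{proof}[Proof of Lemma \ref{lem:X}]
Write
\[
s^{(1)}_\lambda=s_\lambda(b_1,\dots,b_l),\qquad s^{(2)}_\lambda=s_\lambda(b_{l+1}^{-1},\dots,b_n^{-1}\,|\,a_1^{-1},\dots,a_m^{-1}).
\]
For $\lambda\subseteq(k^l)$ we have $s_{(k^l)/\lambda}(b_1^{-1},\dots,b_l^{-1})=(b_1\cdots b_l)^{-k}s^{(1)}_\lambda$. So the branching rule gives
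\[
T_{k,l}=(b_1\cdots b_l)^{-k}\sum_{\lambda_1\le k}s^{(1)}_\lambda s^{(2)}_\lambda.
\]
By the Cauchy identity, the sum over all $\lambda$ equals
\[
\prod_{j\le l}\prod_{i\le m}(1+b_j/a_i)\prod_{i\le l<j}(1-b_i/b_j)^{-1}.
\]
Let $X_l=\lambda_1$ under the probability measure proportional to $s^{(1)}_\lambda s^{(2)}_\lambda$. Comparison with \eqref{eq:Lambda} gives \eqref{eq:X}.

For $l=n$ we use the dual RSK correspondence \cite{Kn}, as in \cite{Jo01,GTW1}. It is a bijection from $0$--$1$ matrices $(\omega_{i,j})$ to pairs of semistandard tableaux of shapes $\lambda$ and $\lambda'$. Their contents are $(\sum_i\omega_{i,j})_j$ and $(\sum_j\omega_{i,j})_i$, and $\lambda_1=G_{m,n}$. A matrix has probability proportional to $\prod(b_j/a_i)^{\omega_{i,j}}$. So $X_n$ has the law of $G_{m,n}$.

To prove \eqref{eq:mgf}, put $q=\xi'/\xi>1$ and
\[
Z_1(w)=\prod_{j\le l}(1-b_jw)^{-1},\qquad Z_2(w)=\prod_i(1+w/a_i)\prod_{j>l}(1-w/b_j)^{-1}.
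\]
On $(b_l,b_{l+1})$ we have $\gamma(x)=x\frac d{dx}\log\big(Z_2(x)/Z_1(1/x)\big)$. So the claim is that
\[
Z_1(1/\xi')Z_2(\xi)\sum_\lambda q^{\lambda_1}s^{(1)}_\lambda s^{(2)}_\lambda\ \le\ Z_1(1/\xi)Z_2(\xi')\sum_\lambda s^{(1)}_\lambda s^{(2)}_\lambda .
\]
Expand both sides by Pieri's rule. The coefficients of $(\xi')^{-|\eta|}\xi^{|\zeta|}s^{(1)}_\eta s^{(2)}_\zeta$ on the left and on the right are
\[
\sum_\lambda q^{|\lambda|+\lambda_1}\qquad\text{and}\qquad\sum_\lambda q^{|\eta|+|\zeta|-|\lambda|}.
\]
In both sums each $\lambda_i$ ranges over the integers of $[\eta_{i+1}\vee\zeta_{i+1},\,\eta_i\wedge\zeta_i]$. Reflecting each $\lambda_i$ in its interval turns the second sum into $\sum_\lambda q^{|\lambda|+(\eta_1\vee\zeta_1)}$. This is at least the first sum.
\end{proof}

\section{Estimates for the change of variables}\label{app:B}

We use repeatedly that $|A|+|B|\le\sqrt{M/(\alpha\beta)}$, by the Cauchy--Schwarz inequality.

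\begin{proof}[Proof of Lemma \ref{lem:der}]
Let $H=l-k=n-m-\sum_c c/\rho_c$, and let $\nabla$ denote the gradient in $z$. By \eqref{eq:jac},
\begin{equation}\label{eq:rot}
\sqrt\beta A=\sqrt\beta H_\sigma+\sqrt\alpha H_\theta,\qquad\sqrt\alpha B=-\sqrt\alpha H_\sigma+\sqrt\beta H_\theta .
\end{equation}
So $\rho|\nabla H|=\sqrt M$. We first show that
\begin{equation}\label{eq:koebe}
|\nabla^jH|\le C_j\,y^{1-j}\sqrt M/\rho,\qquad j\ge1.
\end{equation}
For $j\ge2$, the derivative $\partial_z^i\partial_{\bar z}^{j-i}H$ is a constant multiple of
\[
y^{2-j}\sum_c c\,\rho_c^{-3}\,\chi(\phi_c),\qquad\chi(\phi)=e^{\ii(j-2i)\phi}\sin^{j-2}\phi .
\]
The function $\chi$ is smooth and $\pi$-periodic. By the law of sines,
\[
|\chi(\phi_c)-\chi(\theta)|\le C_j|\sin(\phi_c-\theta)|\le C_j|c|/\rho.
\]
So the sum over $c$ has modulus at most
\[
\Big|\sum_c\frac c{\rho_c^3}\Big|+\frac{C_j}\rho\sum_c\frac{c^2}{\rho_c^3}=\frac{|A-B|+C_j(A+B)}{2\rho^2}\le(1+C_j)\frac{\sqrt M}{\rho y}.
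\]
This proves \eqref{eq:koebe}.

For a positive function $w$ on $\HH$, write $v\in\cO(w)$ if $y^j|\nabla^jv|\le C_jw$ for all $j\ge0$, with constants depending only on $j$. We have $\cO(w)\cO(w')\subseteq\cO(ww')$. If $w\in\cO(w)$, then $w^q\in\cO(w^q)$ for each fixed real $q$. Each of $w=\rho,\sqrt\alpha,\sqrt\beta$ satisfies $w\in\cO(w)$. By \eqref{eq:rot} and \eqref{eq:koebe}, $\sqrt\beta A$ and $\sqrt\alpha B$ belong to $\cO(\sqrt M)$. Hence $M\in\cO(M)$ and $D\in\cO(D)$, and
\[
\tilde A=A\sqrt{\beta/M}\in\cO(1),\qquad\tilde B=B\sqrt{\alpha/M}\in\cO(1).
\]
The vector fields $X=\sqrt{\alpha\beta}\,\partial_\sigma$ and $Y=\sqrt{\alpha\beta}\,\partial_\theta$ have coefficients in $\cO(y)$, so they preserve every class $\cO(w)$. Inverting \eqref{eq:jac} gives
\[
\partial_k=\frac{\sqrt\beta}D(\tilde BX-\tilde AY),\qquad\partial_l=\frac{\sqrt\alpha}D(\tilde AX+\tilde BY).
\]
Thus $\partial_k$ maps $\cO(w)$ into $\cO(w\sqrt\beta/D)$, and $\partial_l$ maps it into $\cO(w\sqrt\alpha/D)$. Also $X\alpha=X\beta=0$, $Y\log\alpha=-\beta$ and $Y\log\beta=\alpha$. The derivative bounds follow.

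Finally, $\alpha,\beta,D$ vary by a bounded factor on any unit ball of the hyperbolic metric $|dz|/y$. The fields $\partial_k,\partial_l$ have hyperbolic length at most $1/D$. If $D(P)$ is large, their flows from $P$ therefore stay in such a ball for times in $[-1,1]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:geo}]
Part (b) follows from \eqref{eq:betak} and $|A|\le\sqrt{M/\beta}$.

For the other parts, scale $z$ and $\cC$ together so that $\rho=1$. Put
\[
S=\beta^{3/2}\sum_c c^2\rho_c^{-3}=\tfrac12\beta^{3/2}(A+B)\le CD .
\]
As $\beta\le1/2$, we have $\rho_c\ge y\ge\sqrt{2\beta}$, and the numbers $\e_c=4c\beta/\rho_c^2$ lie in $[-1,1]$. Hence $\sum_c\e_c^2\le CS$. By \eqref{eq:jac},
\[
\beta B=-\frac14\sum_c\operatorname{sgn}(1-c)\,\e_c\sqrt{1-\e_c},\qquad\beta A=\frac14\sum_c\frac{1+c}{\rho_c}\,\e_c .
\]
Comparing the first sum with \eqref{eq:l0} term by term gives
\begin{equation}\label{eq:B1}
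|l-l_0-\beta B|\le CS,\qquad\text{and so}\qquad|l-l_0|\le CD .
\end{equation}

(c) If $A\ge0$, then $\beta_k\le0$ and there is nothing to prove. If $A<0$, then $B>|A|$ and $S\le\beta^{3/2}B$. For small $\beta_*$, \eqref{eq:B1} gives $0<l-l_0\le2\beta B$. Since $l$ is an integer, $\beta B\ge1/2$. Therefore $\beta_k=\beta|A|/M\le\beta/(\alpha B)\le4\beta^2$.

(a) If $\rho\notin\cC$, then \eqref{eq:Gamma} gives
\[
\gamma(\rho)-k=\frac12\sum_c\frac{1+c}{\rho_c}\big((1-\e_c)^{-1/2}-1\big).
\]
On $[-1,1)$ we have $|(1-\e)^{-1/2}-1-\e/2|\le C\e^2(1-\e)^{-1/2}$. Also $|1+c|/\rho_c\le C\beta^{-1/2}$ and $\beta|A|\le CD\beta^{-1/2}$. So, in scale-invariant form,
\begin{equation}\label{eq:B2}
\gamma(\rho)-k\le CD\beta^{-1/2}\Big(1+\max_c\frac{\rho_c}{|\rho-c|}\Big).
\end{equation}

It remains to move $\rho$ away from $\cC$. Each $c\in[1,1+\sqrt\beta]$ contributes at least $1/27$ to $S$, so there are at most $CD$ of them. Choose $\rho'$ in this interval at distance at least $\sqrt\beta/(C(1+D))$ from $\cC$, and put $z'=\rho'z$. The segment from $z$ to $z'$ has hyperbolic length at most $1$. Along it $\beta$ is constant and $D$ changes by a bounded factor. By \eqref{eq:jac}, $l$ changes by $O(D)$ and $k$ by $O(D\beta^{-1/2})$. Moreover
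\[
|z'-c|\le|\rho'-c|+2\rho'\sqrt\beta\le C(1+D)|\rho'-c|.
\]
Apply \eqref{eq:B1} and \eqref{eq:B2} at $z'$. The slit containing $\Gamma(\rho')$ has the required properties.
\end{proof}

\end{document}
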